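# Two-loop Neutrino Masses in Supersymmetry without R-parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete two-loop mass matrix of the neutrinos that are massless at tree level in the supersymmetric standard model without R-parity. All couplings and phases are kept, together with the massive gauge bosons, Goldstone modes and ghosts. No expansion is made in the R-parity violating parameters or in the electroweak scale. The result reduces algebraically to the standard two-loop vacuum integral. As an application, we obtain all the electroweak $\lambda'\lambda'$ terms that survive when the $LR$ squark mixing, and with it the one-loop mass, vanishes. They have no logarithm of the quark mass, and one of them grows as $\tan^2\beta$.

## 1. Introduction

Supersymmetry (SUSY) without R-parity gives Majorana masses to neutrinos with no new superfield [2]. At most one neutrino is massive at tree level, so loop effects are essential. Kong [1] listed the direct one-loop contributions in the theory with all R-parity violating (RPV) terms admitted, and stressed the role of $LR$ scalar mixings. The one-loop analysis was completed in Refs. [3–6]. In particular, Dedes, Rimmer and Rosiek [6] gave the full one-loop matrix of the tree-level massless states. Phenomenological studies still work at this order [7].

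Only selected two-loop graphs are known. Borzumati and Lee [8] observed that two-loop terms take over when $LR$ mixing is small. They estimated the graph with a radiative sneutrino mass splitting, and noted that a complete calculation was needed. Dey et al. [9] computed a class of graphs for a particular set of $\lambda'$ couplings.

General results do not fill the gap. The classification in Ref. [10] concerns scalar and fermion mediators. Martin [11] obtained two-loop fermion self-energies in any renormalizable theory, but with massless vector bosons. A neutrino mass is itself of second order in the electroweak VEV, so the $W$ and $Z$ masses and their Higgs couplings cannot in general be dropped.

Here we give the complete two-loop result, in Eq. (3.1) and Sections 4 and 5. It holds equally in any renormalizable gauge theory satisfying the two conditions stated in Section 3. Section 6 applies it to the electroweak problem raised in Ref. [8]. The appendices contain analytic checks and the required integrals.

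## 2. Formulation and Notation

We use the superpotential and soft terms of Ref. [1], with

$$
W=\varepsilon_{ab}\Big[\mu_\alpha \hat H_u^a\hat L_\alpha^b+h^u_{ik}\hat Q_i^a\hat H_u^b\hat U^c_k+\lambda'_{\alpha jk}\hat L_\alpha^a\hat Q_j^b\hat D^c_k+\tfrac12\lambda_{\alpha\beta k}\hat L^a_\alpha\hat L^b_\beta\hat E^c_k\Big]+\tfrac12\lambda''_{ijk}\hat U^c_i\hat D^c_j\hat D^c_k .
$$

Here $\alpha,\beta=0,\dots,3$, $\hat L_0=\hat H_d$ and $h^d_{jk}=\lambda'_{0jk}$. In the single-VEV parametrization (SVP) [12], only $\hat L_0$ among the $\hat L_\alpha$ has a VEV, $v_0/\sqrt2$, and $\tan\beta=v_u/v_0$.

Collect all Weyl fermions in $\psi$, all real scalar fluctuations in $\phi_a$, and all real vectors in $A^A_\mu$. The Euclidean Lagrangian is

$$
\mathcal L=\tfrac14F_{\mu\nu}^2+\tfrac12[D_\mu(v+\phi)]^2+V+\psi^\dagger\bar\sigma_\mu D_\mu\psi+\tfrac12\big[\psi^T(M+y_a\phi_a)\psi+{\rm h.c.}\big].
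\tag{2.1}
$$

The matrix $M+y_a\phi_a$ consists of the second derivatives of $W$, the gaugino couplings $\sqrt2\,g\,\varphi^\dagger T^A$, and the gaugino masses. The potential $V$ is the sum of the $F$-, $D$- and soft terms, and its derivatives are written $V_{ab}$, $V_{abc}$, $V_{abcd}$.

The covariant derivative is $\partial+A^A\theta_A$ on scalars and $\partial+A^A\tau_A$ on fermions. The generators are anti-Hermitian, include the gauge couplings, and obey $[\theta_A,\theta_B]=f_{ABC}\theta_C$. Define

$$
F_A=\theta_Av,\qquad h_{ABa}=(\theta_B^TF_A)_a,\qquad g_{ABa}=h_{ABa}+h_{BAa}.
$$

We add the Feynman gauge term $\frac12(\partial\cdot A^A+F_A\cdot\phi)^2$. Vectors and ghosts then have the mass-squared matrix $F_A\cdot F_B$, and scalars have $V_{ab}+F_{Aa}F_{Ab}$. The $V_{ab}$ are the scalar mass matrices of Ref. [1], including the $\mu^*\lambda'$ and $\mu^*\lambda$ mixings. In the boson mass eigenbasis,

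$$
D_a(k)=\frac1{k^2+m_a^2},\qquad \Delta_A(k)=\frac1{k^2+m_A^2}.
$$

With all momenta incoming, the cubic boson vertices in the action are

$$
\begin{aligned}
&\phi_a\phi_b\phi_c:\ V_{abc},\qquad \phi_a\phi_bA^A_\mu:\ i(p_a-p_b)_\mu(\theta_A)_{ab},\qquad \phi_aA^A_\mu A^B_\nu:\ g_{ABa}\delta_{\mu\nu},\\
&A^A_\mu A^B_\nu A^C_\rho:\ -if_{ABC}\big[\delta_{\mu\nu}(p_A-p_B)_\rho+\text{cyclic}\big].
\end{aligned}
\tag{2.2}
$$

The ghost interactions are $f_{ABC}\,\partial_\mu\bar c^AA^B_\mu c^C+h_{ABa}\bar c^Ac^B\phi_a$.

The fermion mass matrix need not be diagonalized. With a bar on a matrix denoting complex conjugation, the Majorana propagator is

$$
S(k)=U_k-i\not{k}\,R_k,\qquad R_k=(k^2+M\bar M)^{-1},\qquad U_k=\bar MR_k .
\tag{2.3}
$$

The fermion vertices are $\Gamma_P=y_a$ or $\gamma_\mu\tau_A$. In a string acting on a left-handed field, a matrix is conjugated whenever an odd number of $\gamma$-matrices stands to its right.

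We work in $d=4-2\epsilon$ dimensions with bare parameters, and write

$$
\int_k=\int\frac{d^dk}{(2\pi)^d},\qquad r=k+q,\qquad \{X\}=X+X^T .
$$

The transpose acts on fermion indices. Boson indices are summed within each term.

## 3. Neutralino–Neutrino Mixing at Two Loops

Let the columns of $n$ be an orthonormal basis of the tree-level massless neutrinos. Under the SVP these are the combinations of the $\nu_i$ with $\sum_i\mu_in_i=0$. We use two properties:

1. $n^Ty_an=0$ for every scalar, since the theory has no renormalizable $\nu\nu\phi$ coupling.
2. These states do not couple to photons or gluons, and no scalar is massless in this gauge.

Write the irreducible two-point function as a mass function $M+M^{(1)}+M^{(2)}+\dots$ and a kinetic function $1+Z^{(1)}+\dots$. The light poles lie at values of $p^2$ of two-loop order. Setting $p=0$ in these functions therefore changes the masses only at three loops.

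Eliminating the massive fermions replaces the light block of the mass function by its Schur complement. The light fields are then normalized by $(1+z)^{-1/2}$, with $z=n^\dagger Z^{(1)}(0)\,n$. This gives

$$
\boxed{\;m_\nu=m^{(1)}+n^T\big[M^{(2)}-M^{(1)}M^{+}M^{(1)}\big]n-\tfrac12\{m^{(1)}z\},\qquad m^{(1)}=n^TM^{(1)}n\;}
\tag{3.1}
$$

Here $M^+$ is the inverse of $M$ on the massive states, and all functions are taken at zero momentum. In the terminology of Ref. [1], $M^{(2)}$ holds the direct contributions and $M^{(1)}M^+M^{(1)}$ the indirect ones. Pseudo-direct terms are included automatically, because the propagators are exact in all mass insertions.

For general $\mu_i$, Eq. (3.1) is a $2\times2$ matrix. If the $\mu_i$ vanish or are counted as being of one-loop order, it is the full $3\times3$ matrix. In the latter case the entries $-\mu_i$ are put into $M^{(1)}$, and the usual seesaw appears within the indirect term.

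We expand about the minimum of the bare tree potential and keep all tadpoles [13]. The singular values of $m_\nu$ are then pole masses, which are gauge independent [14].

To renormalize, replace each bare parameter $x$ in $m^{(1)}$ by $x+\beta_x/2\epsilon$, where $\beta_x=dx/d\ln Q$ at one loop [15]. The VEVs and $n$ are treated as functions of these parameters. No two-loop counterterm enters, since there is no tree-level term. The resulting $\overline{\rm MS}$ parameters differ from the $\overline{\rm DR}$ ones by known one-loop shifts [16], which matter only in $m^{(1)}$.

## 4. One-loop Insertions

The tadpoles and boson self-energies are the first and second derivatives of the one-loop action. This action is $\frac12{\rm Tr}\ln$ for bosons, $-{\rm Tr}\ln$ for ghosts and $-\frac12{\rm Tr}\ln$ for fermions.

The shift of the VEVs is

$$
\delta v_a=-\frac1{m_a^2}\int_q\Big[\tfrac12V_{abb}D_b(q)+\tfrac{d-1}2g_{AAa}\Delta_A(q)-2\,{\rm Re\,Tr}(y_aU_q)\Big].
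\tag{4.1}
$$

The scalar self-energy is

$$
\begin{aligned}
\Pi_{ab}={}&V_{abc}\delta v_c+\int_q\Big[\tfrac12V_{abcc}D_c(q)-d\,(\theta_A^2)_{ab}\Delta_A(q)-\tfrac12V_{ace}V_{bce}D_c(q)D_e(r)\\
&-(k+r)^2(\theta_A)_{ac}(\theta_A)_{bc}\Delta_A(q)D_c(r)\\
&+\big(h_{ABa}h_{BAb}-\tfrac d2g_{ABa}g_{ABb}\big)\Delta_A(q)\Delta_B(r)\\
&+2\,{\rm Re\,Tr}\big(y_aU_ry_bU_q-q\!\cdot\! r\;y_a\bar R_r\bar y_bR_q\big)\Big].
\end{aligned}
\tag{4.2}
$$

Write the scalar–vector mixing in the effective action as $\phi_a(-k)\,ik_\mu\pi_{aA}\,A^A_\mu(k)$. Then

$$
\begin{aligned}
k^2\pi_{aA}={}&-k^2(\theta_A\delta v)_a+\int_q\Big[-\tfrac12k\!\cdot\!(q+r)\,V_{ace}(\theta_A)_{ce}D_c(q)D_e(r)\\
&+k\!\cdot\!(k+r)\,(\theta_B)_{ac}\,g_{ABc}\Delta_B(q)D_c(r)\\
&+f_{ABC}\big(\tfrac{d-1}2k\!\cdot\!(q+r)\,g_{BCa}-k\!\cdot\! r\,h_{BCa}\big)\Delta_B(q)\Delta_C(r)\\
&-4\,k\!\cdot\! r\;{\rm Re\,Tr}(y_a\bar R_r\tau_AU_q)\Big].
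\end{aligned}
\tag{4.3}
$$

Only the Lorentz trace of the vector self-energy will be needed:

$$
\begin{aligned}
\Pi^{AB}_{\mu\mu}={}&d\,g_{ABc}\delta v_c+\int_q\Big[(\theta_A)_{ce}(\theta_B)_{ce}D_c(q)\big(d-\tfrac12(q+r)^2D_e(r)\big)\\
&-d\,g_{ACc}g_{BCc}\Delta_C(q)D_c(r)\\
&+f_{ACE}f_{BCE}\Delta_C(q)\Big(d(d-1)+\big[q\!\cdot\! r-\tfrac32(d-1)(k^2+q^2+r^2)\big]\Delta_E(r)\Big)\\
&+2\,{\rm Re\,Tr}\big(d\,\bar\tau_A\bar U_r\tau_BU_q+(d-2)\,q\!\cdot\! r\;\bar\tau_AR_r\bar\tau_BR_q\big)\Big].
\end{aligned}
\tag{4.4}
$$

The fermion self-energy is $y_a\delta v_a-\int_q\Gamma_PS(r)\Gamma_PD_P(q)$, where $D_P$ stands for $D_a$ or $\Delta_A$. Writing it as $M^{(1)}+i\not{k}\,Z^{(1)}$ gives

$$
\begin{aligned}
M^{(1)}(k^2)&=y_a\delta v_a-\int_q\big[D_a(q)\,y_aU_ry_a+d\,\Delta_A(q)\,\bar\tau_A\bar U_r\tau_A\big],\\
Z^{(1)}(k^2)&=\int_q\frac{k\cdot r}{k^2}\big[D_a(q)\,\bar y_aR_ry_a-(d-2)\Delta_A(q)\,\tau_A\bar R_r\tau_A\big].
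\end{aligned}
\tag{4.5}
$$

Inserting this between two propagators, with a minus sign, changes the chirality-flipping propagator by

$$
\delta U_k=-U_kM^{(1)}U_k+k^2\bar R_k\bar M^{(1)}R_k-k^2\{\bar R_kZ^{(1)}U_k\}.
\tag{4.6}
$$

## 5. Two-loop Neutrino Mass Contributions

In a boson background $\Phi_P$ the fermion propagator is $(S^{-1}+\mathcal X)^{-1}$, where $\mathcal X=\Gamma_P\Phi_P$. Average over the bosons, with closed fermion and ghost loops in the weight. The self-energy is the part of

$$
\langle\mathcal X\rangle-\langle\mathcal XS\mathcal X\rangle+\langle\mathcal XS\mathcal XS\mathcal X\rangle-\langle\mathcal XS\mathcal XS\mathcal XS\mathcal X\rangle+\dots
$$

that is irreducible along the fermion line. At two loops:

- The first term is a tadpole, which vanishes on $n$ by property 1.
- The second contains a corrected boson propagator.
- The third contains either a cubic boson vertex or a tadpole on the inner fermion line.
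- The fourth has one nested and one crossed pairing.

All other connected contractions have at least three loops. The nested pairing and the inner tadpole together form $\delta U$. Hence

$$
M^{(2)}=\Sigma_F+\Sigma_B+\Sigma_C+\Sigma_T .
\tag{5.1}
$$

At zero external momentum, each Dirac string can be replaced by its normalized trace. We need only $\gamma_\mu\gamma_\mu=d$, $\gamma_\mu\not{k}\gamma_\mu=(2-d)\not{k}$ and $\gamma_\mu\not{k}\not{q}\gamma_\mu=4k\cdot q+(d-4)\not{k}\not{q}$. Mirror graphs give transposed matrices.

**Propagator insertions.** Varying the fermion or the boson propagator in the one-loop graph gives

$$
\Sigma_F=-\int_k\big[D_a(k)\,y_a\,\delta U_k\,y_a+d\,\Delta_A(k)\,\bar\tau_A\,\delta\bar U_k\,\tau_A\big],
\tag{5.2}
$$

$$
\Sigma_B=\int_k\Big[D_a\Pi_{ab}D_b\;y_aU_ky_b+\Delta_A\Pi^{AB}_{\mu\mu}\Delta_B\;\bar\tau_A\bar U_k\tau_B-D_a\,k^2\pi_{aA}\,\Delta_A\,\{y_a\bar R_k\tau_A\}\Big].
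\tag{5.3}
$$

All boson functions in Eq. (5.3) carry momentum $k$.

**Crossed graphs.** These are $-\int\!\!\int\Gamma_PS(k)\Gamma_QS(r)\Gamma_PS(q)\Gamma_Q\,D_P(k)D_Q(q)$. Either none or two of the three fermion propagators supply a momentum, so

$$
\Sigma_C=-\int_k\!\int_q\big[D_a(k)D_b(q)\,C_{ab}+D_a(k)\Delta_B(q)\{C_{aB}\}+\Delta_A(k)\Delta_B(q)\,C_{AB}\big],
\tag{5.4}
$$

where

$$
\begin{aligned}
C_{ab}={}&y_aU_ky_bU_ry_aU_qy_b-k\!\cdot\! r\,\{y_a\bar R_k\bar y_bR_ry_aU_qy_b\}-k\!\cdot\! q\;y_a\bar R_k\bar y_b\bar U_r\bar y_aR_qy_b,\\[4pt]
C_{aB}={}&d\;y_aU_k\bar\tau_B\big(\bar U_r\bar y_a\bar U_q-q\!\cdot\! r\,R_ry_a\bar R_q\big)\tau_B\\
&+(d-2)\,y_a\bar R_k\tau_B\big(k\!\cdot\! r\,\bar R_r\bar y_a\bar U_q+k\!\cdot\! q\,U_ry_a\bar R_q\big)\tau_B,\\[4pt]
C_{AB}={}&-d(d-2)\,\bar\tau_A\bar U_k\tau_BU_r\bar\tau_A\bar U_q\tau_B-(d-2)^2\,k\!\cdot\! r\,\{\bar\tau_AR_k\bar\tau_BR_r\bar\tau_A\bar U_q\tau_B\}\\
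&-[4-(d-2)(d-4)]\,k\!\cdot\! q\;\bar\tau_AR_k\bar\tau_B\bar U_r\tau_A\bar R_q\tau_B .
\end{aligned}
$$

**Graphs with a cubic boson vertex.** The fermion string is $-\Gamma_PS(k)\Gamma_QS(-q)\Gamma_R$. The vertex (2.2) has incoming momenta $(k,-r,q)$. The eight assignments of scalars and vectors give

$$
\begin{aligned}
\Sigma_T=-\int_k\!\int_q\Big[&D_a(k)D_b(r)D_c(q)\,V_{abc}\big(y_aU_ky_bU_qy_c+k\!\cdot\! q\;y_a\bar R_k\bar y_bR_qy_c\big)\\
+{}&D_a(k)\Delta_B(r)D_c(q)\,(\theta_B)_{ac}\;k\!\cdot\!(k-q)\,\{y_a\bar R_k\tau_BU_qy_c\}\\
+{}&D_a(k)D_b(r)\Delta_C(q)\,(\theta_C)_{ab}\,\{k\!\cdot\!(k+r)\,y_a\bar R_k\bar y_b\bar U_q\tau_C-q\!\cdot\!(k+r)\,y_aU_ky_b\bar R_q\tau_C\}\\
+{}&\Delta_A(k)D_b(r)\Delta_C(q)\;d\,g_{ACb}\big(\bar\tau_A\bar U_k\bar y_b\bar U_q\tau_C+k\!\cdot\! q\;\bar\tau_AR_ky_b\bar R_q\tau_C\big)\\
+{}&D_a(k)\Delta_B(r)\Delta_C(q)\,g_{BCa}\,\{d\,y_aU_k\bar\tau_B\bar U_q\tau_C-(d-2)\,k\!\cdot\! q\;y_a\bar R_k\tau_B\bar R_q\tau_C\}\\
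+{}&\Delta_A(k)\Delta_B(r)\Delta_C(q)\;2(d-1)f_{ABC}\;k\!\cdot\!(k+r)\,\{\bar\tau_AR_k\bar\tau_B\bar U_q\tau_C\}\Big].
\end{aligned}
\tag{5.5}
$$

This exhausts the two-loop contributions. The soft RPV $A$-terms, absent from the one-loop list under the SVP, enter through $V_{abc}$ and the tadpoles. The $\lambda''$ couplings enter through the quark and squark self-energies.

In the mass eigenbasis, every numerator above is at most linear in $k^2$, $q^2$ and $r^2$. Partial fractions therefore reduce each term to

$$
I(x,y,z)=\int_k\!\int_q\frac1{(k^2+x)(q^2+y)(r^2+z)},
$$

its mass derivatives, and products of one-loop vacuum integrals. The function $I$ is known in terms of dilogarithms through order $\epsilon^0$ [17].

Terms with only scalars and massless vectors are zero-momentum cases of the self-energies in Ref. [11]. What is added here are the massive-vector terms, the vertices and mixings created by symmetry breaking, and the assembly into the physical matrix (3.1). The corresponding general calculation for scalar self-energies is Ref. [18].

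## 6. Neutrino Masses without $LR$ Mixing

Take flavor-blind squark and slepton masses and $A^D=A_dh^d$. Put $X_d=A_d-\mu_0^*t$, with $t=\tan\beta$. For a common squark mass $\tilde M$, the quark–squark loop gives the familiar result

$$
m^{(1)}_{ij}=\frac{2X_d^*\,\Lambda_{ij}}{16\pi^2\tilde M^2},\qquad \Lambda_{ij}=3\sum_{h,l}\lambda'_{ihl}\lambda'_{jlh}\,m_hm_l ,
\tag{6.1}
$$

where the $m_h$ are down-quark masses.

We now set $X_d=0$ and find all terms of order $g_{1,2}^2\,\lambda'^2(h^d)^2$. We work to leading order in $v$ over the superpartner and heavy Higgs masses. The RPV bilinears are counted as being of one-loop order. We define $t$ and the SVP by the loop-corrected VEVs, which absorbs $\delta v$.

### Graphs that survive

An irreducible graph of this order has one closed quark–squark line. Conservation of $Q$ and $D^c$ number forces its four vertices to alternate between $\lambda'$ and $h^{d*}$. Each of its two $Q$ segments links one lepton doublet to one Higgs doublet, forming an isospin line. The factor $g^2$ comes from a vector, a $D$-term or a gaugino.

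Without a gaugino, both $h^{d*}$ vertices must connect to the external Higgs fields through scalar lines. The open fermion line then runs along one half of the closed line. The other half is scalar and contains a trilinear Higgs–squark vertex.

For the light Higgs doublet, this vertex is proportional to $X_d^*$. Vectors do not convert the light doublet into the heavy one, so all vector graphs vanish. A $D$-term does make this conversion and must be kept. Finally, $\Sigma_F$ vanishes, because its outer scalar line needs either $LR$ mixing or $\Delta L=2$.

Let $\chi$ be the bino or the neutral wino, with mass $M_\chi$. Its charges to $\nu$, $d_L$ and $d^c$ are

$$
(e_\nu,e_L,e_R)=g_1\big(-\tfrac12,\tfrac16,\tfrac13\big)\quad\text{or}\quad g_2\big(\tfrac12,-\tfrac12,0\big).
$$

Charged exchange occurs only when both ends lie on the same isospin line, and it then adds twice the neutral wino term. We account for this by $\kappa=1$ for the bino and $\kappa=3$ for the wino.

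Let $G$, $H$, $N$, $E$ and $P^s$ ($s=L,R$) denote $1/(k^2+m^2)$ for the gaugino, higgsino, slepton, heavy Higgs doublet and squarks. Put $w=M_\chi^*+\mu_0t$. Expanding Eq. (2.3) in $v$, with $\tilde h$ the neutral $\hat L_0$ fermion and $m$ a quark mass, gives

$$
\begin{aligned}
&U_{dd^c}=m/k^2,\qquad U_{\chi\chi}=M_\chi^*G,\qquad \bar R_{\chi\tilde h}=R_{\tilde h\chi}=-e_\nu v_0\,w\,GH,\\
&\bar U_{\tilde h\tilde h}=-e_\nu^2v_0^2\,GH^2\big[(M_\chi^*+2\mu_0t)k^2-M_\chi\mu_0^2t^2\big].
\end{aligned}
\tag{6.2}
$$

Let $\Omega=-\sin\beta\,H_d^0+\cos\beta\,H_u^{0*}$ be the neutral heavy Higgs field. The required scalar vertices are

$$
V\supset m\lambda'_i\tilde\nu_i\sum_s|\tilde d_s|^2-\frac{h^d\mu_0}{\cos\beta}\,\Omega^*\tilde d_L^*\tilde d^{c*}-\frac{v\sin2\beta}{\sqrt2}\,\Omega\sum_se_\nu e_s|\tilde d_s|^2+{\rm h.c.}
\tag{6.3}
$$

The Higgs $D$-terms also give

$$
\langle H_d^{0*}\Omega^*\rangle=e_\nu^2v^2\sin\beta\cos^2\!\beta\;E\,\big(\cos2\beta/k^2+2\sin^2\!\beta\,E\big).
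\tag{6.4}
$$

Terms containing the charges are summed over $\chi$.

### Result

Substituting into Eqs. (3.1) and (5.3)–(5.5), we obtain

$$
(m_\nu)_{ij}=\sum_\chi\Big[\Lambda_{ij}\sum_{p=1}^6T_p-\frac{\xi_i\xi_j}{M_\chi}\Big].
\tag{6.5}
$$

Below, $\langle\cdots\rangle=\int_k\int_q$.

When both neutrinos attach through $\lambda'$, there is one contribution each from $\Sigma_B$ (induced $LR$ mixing), $\Sigma_C$ and $\Sigma_T$:

$$
\begin{aligned}
T_1&=4\Big\langle\frac{P^L_kP^R_k}{k^2}\Big[\frac{2G_r}{q^2}\big(e_Le_RM_\chi^*-\kappa e_\nu^2\,w\;q\!\cdot\! r\,H_r\big)-\kappa\mu_0t\,E_r\sum_se_\nu e_sP^s_q\Big]\Big\rangle,\\
T_2&=-2\sum_s\Big\langle\frac{P^s_kP^s_qG_r}{k^2q^2}\Big[e_s^2M_\chi^*+e_\nu e_sw\,r^2H_r+e_\nu^2\,k\!\cdot\! q\,H_r^2\big((M_\chi^*+2\mu_0t)r^2-M_\chi\mu_0^2t^2\big)\Big]\Big\rangle,\\
T_3&=4e_\nu^2\mu_0t\Big\langle\frac{k\!\cdot\! q\,P^R_kP^L_qE_r}{k^2q^2}\Big[\frac{\cos2\beta}{r^2}+2\sin^2\!\beta\,E_r\Big]\Big\rangle .
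\end{aligned}
$$

The $q$-integral in $T_1$ is minimally subtracted, which renormalizes $X_d$. All the other integrals are finite.

When one neutrino attaches through a gaugino, $\Sigma_C$ and $\Sigma_T$ give

$$
\begin{aligned}
T_4&=-4\sum_s\Big\langle\frac{G_kN_kP^s_q}{q^2r^2}\big[e_\nu e_sM_\chi^*+\kappa_se_\nu^2\,w\;k\!\cdot\! r\,H_k\big]\Big\rangle,&&(\kappa_L,\kappa_R)=(1,\kappa),\\
T_5&=-4\sum_s\kappa'_s\Big\langle\frac{G_kN_kP^s_qP^s_r}{q^2}\big[e_\nu e_sM_\chi^*-e_\nu^2\,w\;k\!\cdot\! q\,H_k\big]\Big\rangle,&&(\kappa'_L,\kappa'_R)=(\kappa,1).
\end{aligned}
$$

When both attach through gauginos, $\Sigma_B$ gives

$$
T_6=2e_\nu^2M_\chi^*\Big\langle G_kN_k^2\Big[\frac2{q^2r^2}-\sum_sP^s_qP^s_r\Big]\Big\rangle .
$$

The indirect term is the seesaw of the known one-loop neutrino–gaugino mixing [3, 5],

$$
\xi_i=-e_\nu v_0\frac{\mu_i}{\mu_0}-\frac{3\sqrt2}{16\pi^2}\sum_l\lambda'_{ill}m_l\sum_se_s\Big(1-\ln\frac{\tilde m_s^2}{Q^2}\Big).
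\tag{6.6}
$$

Now let all heavy masses have modulus $\tilde M$, with arbitrary phases for $M_1$, $M_2$ and $\mu_0$. Define $\zeta=\pi^2/6$ and $K=2\sqrt3\,{\rm Cl}_2(\pi/3)\simeq3.5159$. The integrals of Appendix B give

$$
\begin{aligned}
(16\pi^2)^2\tilde M^2\sum_{\chi,p}T_p={}&\sum_{a=1,2}g_a^2\Big[\alpha_aM_a^*+(\gamma_a-3\rho\cos2\beta)\,\mu_0t-\rho\,\frac{M_a\mu_0^2t^2}{\tilde M^2}\Big]\\
&-\Big[6g_2^2M_2^*+\tfrac{14}9g_1^2M_1^*+(3g_2^2+g_1^2)\mu_0t\Big]\ln\frac{Q^2}{\tilde M^2},
\end{aligned}
\tag{6.7}
$$

with

$$
\begin{aligned}
\alpha_1&=\tfrac73\zeta+\tfrac29K-\tfrac{10}9\simeq3.508,&\qquad\gamma_1&=2\zeta-K\simeq-0.226,\\
\alpha_2&=6\zeta+\tfrac59K-6\simeq5.823,&\gamma_2&=5\zeta-\tfrac{22}9K\simeq-0.370,\\
\rho&=\tfrac5{18}K-\tfrac12\zeta\simeq0.154 .
\end{aligned}
$$

The logarithm provides a check. The known running is

$$
16\pi^2\beta_{A_d}\supset6g_2^2M_2+\tfrac{14}9g_1^2M_1,\qquad 16\pi^2\beta_{\mu_0}\supset-(3g_2^2+g_1^2)\mu_0,
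$$

and $t$ does not run at this order. The $Q$-dependence of Eq. (6.1) thus cancels that of Eq. (6.7) exactly.

### Comparison with earlier work

The $\lambda'\lambda'$ graph evaluated in Ref. [8] is $T_6$, with the sneutrino splitting taken at zero momentum. For bottom quarks, that approximation gives $\frac12g_a^2M_a^*\ln(\tilde M^2/m_b^2)$ in the normalization of Eq. (6.7). The sneutrino actually carries momentum of order $\tilde M$, and the correct value is $\frac29K g_a^2M_a^*$, with no quark-mass logarithm.

For $\tilde M=1$ TeV, the approximation overestimates this graph about sevenfold. At $Q=\tilde M$, the graph supplies only 13% of $\alpha_2$. These two effects happen to compensate roughly, so the earlier order of magnitude survives at small $\tan\beta$.

At larger $\tan\beta$ the last term in the first line of Eq. (6.7) takes over. It comes from the higgsino propagator in $T_2$ and is proportional to $(h^dv_u)^2$ rather than to $m_b^2$. It exceeds the $\alpha_2$ term for $\tan\beta\gtrsim6$. Since it does not involve $A_d$, it is also present away from $X_d=0$.

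## 7. Concluding Remarks

Equations (3.1) and (5.1)–(5.5) extend the complete account of radiative neutrino masses in SUSY without R-parity from one loop to two. Together with the known one-loop correction to the tree-level mass, they determine all three masses at next-to-leading order. Equation (6.5) gives the full electroweak $\lambda'\lambda'$ contribution at vanishing $LR$ mixing.

Two limits should be noted. We have not computed the two-loop correction to a mass already present at tree level. Also, the strong and higher Yukawa orders at $X_d=0$ are contained in Section 5 but are not expanded in Section 6, and a numerical bound on $\lambda'$ should include them. The checks reported here are all analytic.

## Appendix A. Note on the vector terms

**Two-loop QCD poles.** The expression for $M^{(2)}$ also applies to a quark of unit mass coupled to gluons and $n_f$ massless flavors. Each $\tau$ or $\bar\tau$ becomes $igT^A$, and $U,R\to P=1/(k^2+1)$. Remove a factor $a\,\Gamma(1+\epsilon)$ per loop, with $a=g^2/16\pi^2$, and define

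$$
J=-\frac1{\epsilon(1-\epsilon)},\qquad \mathcal E=\frac1{\epsilon^2(1-\epsilon)(1-2\epsilon)} .
$$

Up to finite terms, $I(1,0,0)$, $I(1,1,0)$ and $I(1,1,1)$ equal $-\frac12\mathcal E$, $-\mathcal E$ and $-\frac32\mathcal E$. To the same accuracy,

$$
\begin{aligned}
\Sigma_F&=-d\,C_F^2\big[(4\epsilon-1)\mathcal E+(d-2)\epsilon J^2\big],\\
\Sigma_B&=C_F\big[\tfrac14(3d-2)C_A-(d-2)T_Fn_f\big]\mathcal E,\\
\Sigma_C&=C_F\big(C_F-\tfrac12C_A\big)\big[(d-2)^2J^2+2(J^2-\mathcal E)\big],\\
\Sigma_T&=(d-1)C_FC_A(\mathcal E+J^2).
\end{aligned}
$$

Add the one-loop term $-a_0C_F(d-1+\xi_0)\,m_0^{1-2\epsilon}J$, whose bare parameters are

$$
\frac{a_0}a=1-\frac a\epsilon\Big(\frac{11}3C_A-\frac43T_Fn_f\Big),\qquad \xi_0=1+\frac a\epsilon\Big(\frac53C_A-\frac43T_Fn_f\Big),\qquad m_0=Z_m=1-\frac{3C_Fa}\epsilon+\dots
$$

Finiteness of $Z_2$ times the mass function then requires

$$
Z_2Z_m=1-\frac{4C_Fa}\epsilon+a^2C_F\Big[\frac{8C_F}{\epsilon^2}+C_A\Big(\frac{13}{2\epsilon^2}-\frac{37}{3\epsilon}\Big)+T_Fn_f\Big(\frac8{3\epsilon}-\frac2{\epsilon^2}\Big)\Big].
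$$

This is the product of the known two-loop Feynman-gauge constants [19].

**Mixed scalar–vector graphs.** Take Abelian fermion charges $e_1$ and $e_2$, and measure poles in units of $1/16\pi^2\epsilon$. The vertex subgraphs of $C_{aB}$ and of the second and third lines of Eq. (5.5) give $(e_1+e_2)^2-4e_1e_2$. The field normalizations from Eqs. (4.2) and (4.5) add $(e_1+e_2)^2-\frac12(e_1^2+e_2^2)$. The sum is $\frac32(e_1^2+e_2^2)$, which reproduces the known $16\pi^2\beta_y\supset-3(e_1^2+e_2^2)y$.

**Goldstone and ghost terms.** For a scalar multiplet with $\theta_A\theta_A=-C$ and $f_{ACE}f_{BCE}=C_A\delta_{AB}$, the bosonic pole of Eq. (4.3) is $(3C-C_A)F_A$. It is cancelled by the known counterterms: $2C$ for the scalar field, $-C_A$ for the product $gA_\mu$, and $C$ for the VEV in this gauge [20].

**Change of gauge fixing.** For a broken $U(1)$ with Goldstone field $G$, a shift $\delta F$ in the gauge-fixing function inserts $\Pi_{GG}=2F\delta F$ and $\pi=\delta F$ in Eq. (5.3). Gauge invariance gives $Fy_Gn=-M\tau n$, and $MU_kM=M-k^2\bar U_k$. The $\bar U_k$ terms therefore cancel, leaving a multiple of $n^T\tau^TM\tau n$. A second gauge variation shows that this equals $\frac12(\theta F)_a\,n^Ty_an$, which vanishes by property 1.

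## Appendix B. Note on the equal-mass integrals

Set $\tilde M=Q=1$ and remove $1/16\pi^2$ per loop. At squared momentum $x$, the subtracted bubbles with zero, one and two massive lines are

$$
B_0=2-\ln x,\qquad B_1=2-\frac{1+x}x\ln(1+x),\qquad B_2=2-b\ln\frac{b+1}{b-1},
$$

with $b=\sqrt{1+4/x}$. Put $\sigma=B_0-B_1$ and $\delta=B_1-B_2$. At fixed $k^2=x$,

$$
\begin{gathered}
\int_q\frac{P_q}{q^2r^2}=\sigma,\qquad \int_q\frac{P_qP_r}{q^2}=\delta,\qquad \int_q\frac{q\cdot r\,P_r^2}{q^2}=B_1-1,\\
\int_q\frac{k\cdot r\,P_q}{q^2r^2}=\frac{x\sigma+1-B_1}2,\qquad \int_q\frac{k\cdot q\,P_qP_r}{q^2}=\frac{1-(1+x)\delta-B_2}2 .
\end{gathered}
$$

At fixed $r^2=x$, the weight $\omega=P_kP_q/(k^2q^2)$ integrates to $\sigma-\delta$, and $k\!\cdot\! q\,\omega$ integrates to $\frac12x(\sigma-\delta)-\delta$.

The remaining integral, with measure $x\,dx$, involves only the moments $u_j(f)=\int_0^\infty f\,dx/(1+x)^j$:

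| | $B_0$ | $B_1$ | $B_2$ |
|---|---|---|---|
| $u_2$ | $2$ | $2-\zeta$ | $2-\frac23K$ |
| $u_3$ | $\frac32$ | $2-\zeta$ | $\frac32-\frac49K$ |

We also need $u_1(\sigma)=2\zeta$ and $u_1(\delta)=K-\zeta$.

The first two columns are elementary. The $u_1$ values and $u_2(B_2)$ follow by partial fractions from the subtracted functions [21], with $\ell=\ln x$:

$$
\begin{aligned}
I(0,0,x)&=x\big(-\tfrac12\ell^2+2\ell-\tfrac52-\zeta\big),\\
I(0,x,x)&=x\big(-\ell^2+4\ell-5\big),\\
I(x,x,x)&=x\big(-\tfrac32\ell^2+6\ell-\tfrac{15}2+K\big).
\end{aligned}
$$

Integrating $x(x+4)B_2'=-x-2B_2$ against $(1+x)^{-2}$ gives $6u_3(B_2)=1+4u_2(B_2)$. The six terms are then

$$
\begin{aligned}
T_1&=8e_Le_RM_\chi^*(2-\zeta)-8\kappa e_\nu^2w(1-\zeta)+8\kappa e_\nu^2\mu_0t\big(1-\tfrac13K\big),\\
T_2&=-2(e_L^2+e_R^2)M_\chi^*(K-\zeta)+e_\nu^2\Big[w\big(\tfrac83K-4\zeta\big)-(M_\chi^*+2\mu_0t)\big(\tfrac{22}9K-6\zeta\big)-4\rho M_\chi\mu_0^2t^2\Big],\\
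T_3&=e_\nu^2\mu_0t\Big[2(\zeta-K)\cos2\beta+8\big(\tfrac13K-\zeta\big)\sin^2\!\beta\Big],\\
T_4&=e_\nu^2\zeta\big[4M_\chi^*-2(\kappa+1)w\big],\\
T_5&=e_\nu^2K\big[\tfrac43\kappa M_\chi^*-\tfrac29(\kappa+1)w\big],\\
T_6&=\tfrac89e_\nu^2KM_\chi^* .
\end{aligned}
$$

Their sum over $\chi$ is the first line of Eq. (6.7). For general $Q$, each subtracted bubble in $T_1$ gains $\ln Q^2$, which gives the second line.
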